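\documentclass[11pt]{amsart}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Clean}{\textsc{Clean}}

\begin{document}

\title[The distributed LLL with any exponent greater than one]{The distributed Lov\'asz Local Lemma with any exponent greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lov\'asz Local Lemma (LLL) says that $n$ bad events of probability $p$ and dependency $d$ can all be avoided if $epd\le 1$. Flin et al.\ (2026) find a solution in $\poly(\log\log n)$ rounds of the LOCAL model under the criterion $pd^{1000}<1$. For exponents below $2$, the best known bound has been $O(\log n)$, obtained by running the Moser--Tardos algorithm with a maximal independent set (MIS) subroutine. An MIS of a general graph requires $\Omega(\log n/\log\log n)$ rounds.

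We give a $\poly(\log\log n)$-round algorithm under the criterion $epd^{1+\epsilon}\le 1$, for every fixed $\epsilon>0$, every $d$, and arbitrary events. It follows from a deterministic reduction showing that all criteria $epd^c\le1$ with $c>1$ have the same LOCAL complexity, up to constant factors, polynomial changes in $n$ and $d$, and an additive $O(\log^* n)$.

The main new step is structural. Every such instance can be extended by auxiliary bad events so that the Moser--Tardos algorithm only needs an MIS in graphs of bounded independence.
\end{abstract}

\maketitle

\section{Introduction}

Consider independent discrete random variables $X_i$ and bad events $B_v$, indexed by a set $V$ of size $n$. The event $B_v$ is determined by a finite nonempty set $S_v$ of variables. We write $u\sim v$ if $S_u\cap S_v\neq\emptyset$, so that $v\sim v$. This relation defines the \emph{dependency graph} $G$, and we put $N(v)=\{u:u\sim v\}$. Suppose that $P(B_v)\le p$ and $|N(v)|\le d$ for all $v$. The Lov\'asz Local Lemma (LLL) \cite{EL} guarantees an assignment avoiding every bad event as long as $epd\le1$.

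Moser \& Tardos \cite{MT} made this statement constructive. The parallel form of their procedure is Algorithm~\ref{alg:mt}.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample every variable.
\While{some bad event is true}
\State Compute a maximal independent set (MIS) of the true events.
\State Give new random values to the variables of these events.
\EndWhile
\end{algorithmic}
\caption{Parallel resampling}
\label{alg:mt}
\end{algorithm}

The expensive part is the MIS. Haeupler \& Harris \cite{HH} used witness DAGs to replace the repeated MIS computations by a single one. They obtained $O(\log^2 n)$-time PRAM algorithms, including a deterministic one under the criterion
\begin{equation}\label{eq:crit}
epd^{1+\epsilon}\le 1
\end{equation}
of Chandrasekaran, Goyal \& Haeupler \cite{CGH}. We show that in the distributed setting, under the same criterion, no general MIS computation is needed at all.

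\subsection{Distributed algorithms for the LLL}
In the LOCAL model each vertex of $G$ is a processor with an $O(\log n)$-bit identifier. It knows $n$, $d$, $p$, its own event, and the names and distributions of its variables. In one round it exchanges messages with its neighbors. Message size and local computation are unrestricted. At the end each vertex outputs values for its variables, consistently with its neighbors. The problem needs $\Omega(\log\log n)$ rounds \cite{BFH}. Chang \& Pettie \cite{CP} showed that it is complete for sublogarithmic computation on bounded-degree graphs. They conjectured that $O(\log\log n)$ rounds suffice on such graphs when $pd^c<1$ for a large constant $c$.

Earlier algorithms fall into two groups. The first follows Algorithm~\ref{alg:mt} and works close to the true threshold. With the subroutines of Chung, Pettie \& Su \cite{CPS} and Ghaffari \cite{Gha} it takes $O(\log d\cdot\log_{1/(epd)}n)$ rounds, which is $O(\log n)$ under \eqref{eq:crit}. Better algorithms for the general MIS problem cannot help much, since Khoury \& Schild \cite{KS} proved that it requires $\Omega(\log n/\log\log n)$ rounds.

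The second group avoids the MIS and pays with a stronger criterion. Chung et al.\ \cite{CPS} resample only local minima, which works when $epd^2<1$. Shattering algorithms \cite{FG,GHK,RG,Dav,GHMN} reach $\poly(\log\log n)$ rounds for small $d$ and larger exponents. The restriction on $d$ was recently removed.

\begin{theorem}[Flin, Ghaffari, Halld\'orsson, Maus \& Nolin \cite{FGHMN}]\label{thm:fghmn}
If $d\ge2$ and $pd^{1000}<1$, then an assignment avoiding all bad events can be found in $\poly(\log\log n)$ randomized LOCAL rounds whp.\footnote{That is, with probability at least $1-n^{-a}$ for any desired constant $a$.}
\end{theorem}

The authors of \cite{FGHMN} mention that the constant $1000$ can be improved substantially. There is, however, a change of behavior at exponent $2$. Color each vertex of a $\Delta$-regular graph red with probability $\Delta^{-0.6}$, and let a bad event say that an edge has two red ends. Then $p=\Theta(d^{-1.2})$, and the true events form the line graph of a graph of typical degree $\Delta^{0.4}$. They do not shatter into small pieces, and their local minima cover very few of them.

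\subsection{Overview of our results}
Our main result closes the range of exponents between $1$ and $1000$.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. If $epd^{1+\epsilon}\le1$, then an assignment avoiding all bad events can be found in $\poly(\log\log n)$ randomized LOCAL rounds whp. The degree of the polynomial does not depend on $\epsilon$.
\end{theorem}

Nothing is assumed about $d$, the sizes of the sets $S_v$, or the form of the events. The theorem follows from Theorem~\ref{thm:fghmn} and the next reduction, with $C=1000$.

\begin{theorem}\label{thm:red}
Fix $\epsilon>0$ and $C\ge1$. An instance with $epd^{1+\epsilon}\le1$ can be solved with $O(\log^*n)$ deterministic rounds and $O(1)$ calls to any LOCAL algorithm for the criterion $pd^C<1$. Each call has $n^{O(1)}$ events and dependency $d^{O(1)}$, and each of its rounds is simulated in $O(1)$ rounds.
\end{theorem}

Thus any deterministic or randomized improvement for one polynomial criterion carries over to all of them. In particular, if the Chang--Pettie conjecture holds for some exponent, then it holds for every exponent greater than $1$. Here is a concrete application, in which $p=2^{-k}$ and $d\le 2^{k/(1+\epsilon)}/e$.

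\begin{corollary}
Fix $\epsilon>0$. For every $k$, a $k$-SAT instance with $n$ clauses, in which each variable occurs at most $2^{k/(1+\epsilon)}/(ek)$ times, can be solved in $\poly(\log\log n)$ rounds whp.
\end{corollary}

The table compares the randomized bounds, for fixed $\epsilon$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
LLL criterion & Reference & Rounds\\
\hline\hline
\multicolumn{3}{|c|}{Previous results}\\
\hline
$epd(1+\epsilon)\le1$ & \cite{CPS,Gha} & $\log d\,\log n$\\
$epd^{1+\epsilon}\le1$ & \cite{CPS,Gha} & $\log n$\\
$epd^{2+\epsilon}\le1$ & \cite{CPS} & $\log n/\log d$\\
$p(ed)^{32}<1$ & \cite{FG,RG,GHMN} & $d^2+\poly(\log\log n)$\\
$pd^{1000}<1$ & \cite{FGHMN} & $\poly(\log\log n)$\\
\hline\hline
\multicolumn{3}{|c|}{This paper}\\
\hline
$epd^{1+\epsilon}\le1$ & Theorem~\ref{thm:main} & $\poly(\log\log n)$\\
\hline
\end{tabular}
\end{center}

We do not reach the criterion $epd(1+\epsilon)\le1$ for unbounded $d$, which remains open. Our constants grow very quickly as $\epsilon\to0$, and we use the unrestricted local computation of the model.

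Section~\ref{sec:hist} sets up a time-stamped version of witness DAGs. Section~\ref{sec:layers} contains the main idea. In the example above, one would like to declare ``this vertex is red'' to be a bad event and deal with it first. We find such common causes in an arbitrary instance, by adding enlarged copies of a sparse sample of the events. When the added events are false, the true events form a graph of bounded independence, where the following applies.

\begin{theorem}[Schneider \& Wattenhofer \cite{SW}]\label{thm:sw}
Fix a function $f$. If every ball of radius $r$ in a graph has independence number at most $f(r)$, for all $r$, then an MIS can be found in $O(\log^*n)$ deterministic rounds.
\end{theorem}

It is enough to bound $f(2)$. Indeed, a ball of radius $r+1$ is covered by the balls of radius $2$ around an MIS of the concentric ball of radius $r$.

Cheap resampling steps do not yet give a fast algorithm, because a cascade of resamplings can last $\Theta(\log_d n)$ steps. In Section~\ref{sec:sched} we show that a constant number of steps can break all long strings of true events. In Section~\ref{sec:alg} we apply this to a second instance, whose bad events are pieces of cascades. The result is a resampling table for the first instance in which all cascades are short.

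Several ingredients come from earlier work. Treating large witnesses as bad events is from \cite{CGH,HH}. Choosing the randomness of a local algorithm by the LLL is from \cite{CP}, and amplification of the exponent appears in \cite{FG,GHK,FGHMN}. The last of these also aims for bounded local independence, which at large exponents follows from a union bound. Our segments are modeled on the narrow witness trees of Davies-Peck \cite{DP}. Section~\ref{sec:layers} borrows the container method of Kleitman \& Winston \cite{KW} and coordinated sampling in the style of Broder \cite{Bro}.

\subsection{The load criterion}
It is convenient to work with the condition
\begin{equation}\label{eq:load}
\sum_{u\in N(v)}P(B_u)\le d^{-\gamma}\qquad\text{for all }v\in V,
\end{equation}
which follows from \eqref{eq:crit} with $\gamma=\epsilon$. Here $d$ is any upper bound on $|N(v)|$.

\begin{theorem}\label{thm:load}
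For all $\gamma>0$ and $C\ge1$ there is a $d_0$ such that the conclusion of Theorem~\ref{thm:red} holds for instances satisfying \eqref{eq:load} with $d\ge d_0$.
\end{theorem}

We deduce the case $d<d_0$ of Theorem~\ref{thm:red} in Section~\ref{sec:small}. Until then, $C$ is fixed and \emph{$d$ is sufficiently large in terms of all constants that we choose.}

We may assume that each variable is a finite string of fair bits. To arrange this, simulate $X_i$ by fair bits to within total variation distance $d^{-1-\gamma}/\max_{v:i\in S_v}|S_v|$. This at most doubles the right side of \eqref{eq:load}, so it suffices to halve $\gamma$. We also assume $\gamma\le1$, and we put
\[
\mu=d^{-\gamma/2},\qquad \lambda=d^{-\gamma/3}.
\]

A set of variables is \emph{within distance $r$ of $v$} if it is contained in $\bigcup_{\dist(u,v)\le r}S_u$. We always use the algorithm for $pd^C<1$ in the following way.

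\begin{proposition}\label{prop:call}
Let $r\ge1$ be a constant. Suppose that each $v$ has an event $F_v$, determined by variables within distance $r$ of $v$, with $P(F_v)\le d^{-4Cr}$. Then one call avoids all the $F_v$.
\end{proposition}
\begin{proof}
The graph $G^{2r+1}$ is a dependency graph for these events, and its degree is at most $d^{3r}$.
\end{proof}

A set $S$ of variables has \emph{width} at most $k$ if there are weights $y_v\ge0$ with $\sum_v y_v\le k$ and $\sum_{v:i\in S_v}y_v\ge1$ for all $i\in S$. If $S_u$ meets $S$, then $\sum_{v\sim u}y_v\ge1$. Hence, for any weights $z_u\ge0$,
\begin{equation}\label{eq:width}
\sum_{u:\,S_u\cap S\ne\emptyset}z_u\le k\max_v\sum_{u\sim v}z_u .
\end{equation}

\begin{definition}[Rare family]
A finite family of events is \emph{$(r,L)$-rare at $v$} if their probabilities sum to at most $d^{-L}$, and each of them, $E$, is determined by a specified set $S(E)$ of variables that has width at most $d^{\gamma/4}$ and is within distance $r$ of $v$.
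\end{definition}

\section{Histories and related structures}\label{sec:hist}

\subsection{Layers, runs and histories}
A \emph{layer} is a family $\mathcal A=(A_u)_{u\in U}$, where $U\subseteq V$ and $A_u$ is determined by $S_u$. It has \emph{type} $(D,p)$ if $|N(v)\cap U|\le D$ for all $v\in V$ and $P(A_u)\le p$ for all $u\in U$. All our layers will have $Dp\le\mu$.

A \emph{schedule} is a list of $t^*$ layers, with repetitions allowed, where $t^*$ is a constant. A \emph{table} consists of independent random assignments to the variables, called rows $0,1,\dots,t^*$. A \emph{run} starts from row $0$. In step $t$ it chooses any independent set of true events from the $t$th layer, and gives their variables the values in row $t$.

A \emph{node} is a pair $\nu=(u,t)$ such that the $t$th layer has an event at $u$. Let $z(\nu)$ be the probability of that event. Nodes $(u,t)$ and $(u',t')$ are \emph{adjacent} if $u\sim u'$. A node \emph{touches} a set of variables if $S_u$ meets it. Since $t^*\mu\le\lambda$,
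\begin{equation}\label{eq:z}
\sum_{(u,t):\,u\sim v}z(u,t)\le\lambda\qquad\text{for all }v.
\end{equation}

\begin{definition}[History]
A \emph{history} is a set $W$ of nodes in which distinct nodes of the same step are nonadjacent. The \emph{configuration of $W$ after step $t$} gives each variable its value from row $t'$, where $t'\le t$ is the last step of a node of $W$ touching it, or $t'=0$ if there is none. A node $(u,t)\in W$ is \emph{true in $W$} if its event holds in the configuration after step $t-1$. The history is \emph{consistent} if all its nodes are true in it.
\end{definition}

Distinct nodes of a history read disjoint entries of the table. So a given set $W'\subseteq W$ of nodes is true in $W$ with probability $z(W')=\prod_{\nu\in W'}z(\nu)$.

A \emph{chain} is a sequence of nodes with strictly decreasing steps in which consecutive nodes are adjacent. Its first node is its \emph{top}. The \emph{ancestors} of $\nu$ in $W$ are the nodes on chains in $W$ with top $\nu$, including $\nu$ itself. The resamplings of a run form a consistent history, and so does every subset of them that is closed under taking ancestors.

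\subsection{Counting histories}
The next two propositions are versions of standard estimates \cite{MT,HSS,HH}.

\begin{proposition}\label{prop:count}
Let $z$ be any nonnegative weights satisfying \eqref{eq:z} with some $\lambda\le1/4$.
\begin{enumerate}
\item[(a)] The connected sets of $j$ nodes containing a node at a given vertex have total weight at most $(4\lambda)^j$.
\item[(b)] If $S$ has width at most $k$, then the sets of nodes in which every component touches $S$ have total weight at most $e^{2k\lambda}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The connected sets containing $\nu$ have total weight at most $2z(\nu)$. This follows by induction on a bound for their size. Each component left after deleting $\nu$ contains a neighbor of $\nu$, so the total is at most $z(\nu)\prod_{\nu'\sim\nu}(1+2z(\nu'))\le z(\nu)e^{2\lambda}$. Applying this to the weights $z/(4\lambda)$ gives (a). For (b), the total is at most the product of $1+2z(\nu)$ over the nodes touching $S$, and we use \eqref{eq:width}.
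\end{proof}

A history $W$ \emph{explains an event $E$ at step $t$} if it is consistent, all its steps are at most $t$, each of its nodes is an ancestor of a node touching $S(E)$, and $E$ holds in its configuration after step $t$. It \emph{explains a set $Z$ of nodes} if it is consistent, contains $Z$, and consists of ancestors of $Z$. In both cases $W$ lies within distance $t^*$ of the nodes in question.

\begin{proposition}\label{prop:explain}
\leavevmode
\begin{enumerate}
\item[(a)] If $E$ holds after step $t$ of some run, then some history explains it at step $t$. If $S(E)$ has width at most $d^{\gamma/4}$, then $\sum_W P(W\text{ explains }E\text{ at step }t)\le 8P(E)$.
\item[(b)] If some run resamples all nodes of $Z$, then some history explains $Z$. Moreover, $\sum_W P(W\text{ explains }Z)\le 2^{|Z|}z(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For existence, take the appropriate set of ancestors in the run. In (a), the entries read by $E$ are disjoint from those read by the nodes of $W$. So the term for $W$ is at most $P(E)z(W)$. Proposition~\ref{prop:count}(b) now applies with $k\lambda\le1$. In (b), each component of $W\setminus Z$ touches the variables of $Z$. These have width at most $|Z|$, and $e^{2\lambda}\le2$.
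\end{proof}

\section{Auxiliary events and bounded independence}\label{sec:layers}

Given layers $\mathcal A_1,\dots,\mathcal A_q$ and an assignment, call an event of $\mathcal A_k$ at $v$ \emph{ready} if it is true and no event of a later layer is true within distance $2$ of $v$.

\begin{theorem}\label{thm:layers}
Assume \eqref{eq:load}. With $O(1)$ rounds and calls, we can append fair bits to the variables and construct layers $\mathcal A_1,\dots,\mathcal A_q$, where $q$ depends only on $\gamma$, with the following properties.
\begin{enumerate}
\item[(a)] Each $B_v$ belongs to some layer, and each layer has a type with $Dp\le\mu$.
\item[(b)] For every constant $L$ there are a constant $w^*$ and a $(3,L)$-rare family $\mathcal E_v$ at each $v$ such that the following holds at every assignment avoiding all these families. In the subgraph of $G$ induced by the ready events of any one layer, every ball of radius $2$ has independence number at most $w^*$.
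\end{enumerate}
\end{theorem}

We use the parameters
\[
\beta=\gamma/4,\qquad \eta=1/\lceil100/\gamma^2\rceil,\qquad \theta=d^{-\eta},\qquad m=\lceil\ln^2d\rceil,\qquad Q=(4m)^{1+1/\eta}.
\]
Note that $Q=d^{o(1)}$, and that $\mu$, $d^\eta\mu$ and $d^\beta\mu$ are all at most $\theta$. We first describe how one layer $\mathcal A=(A_u)_{u\in U}$, of type $(D,p)$ with $1\le D\le d$ and $Dp\le\mu$, gives rise to new ones.

\subsection{Containers and seeds}
A \emph{cluster} is a sequence $\sigma$ of variables, with a set $U(\sigma)$ of \emph{members} and a \emph{container} $K(\sigma)$, defined recursively. The empty sequence is a cluster, with $U(\emptyset)=U$ and $K(\emptyset)=\emptyset$. Suppose that $\sigma$ is a cluster, that $i\notin K(\sigma)$, and that $i\in S_u$ for some member $u$. Then $\sigma i$ is a cluster, with
\[
U(\sigma i)=\{u\in U(\sigma):i\in S_u\},\qquad
K(\sigma i)=\{j: j\in S_u\text{ for at least }\theta|U(\sigma i)|\text{ of the }u\in U(\sigma i)\}.
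\]
A nonempty cluster has at most $D$ members, and they are pairwise adjacent. Each further extension multiplies the number of members by less than $\theta$, so clusters have length at most $1/\eta$. The container includes the variables of $\sigma$. It has width at most $d^\eta$, as one sees by giving each member weight $1/(\theta|U(\sigma)|)$.

Call the bits that exist at this point \emph{data bits}, and order them globally. To each data bit $b$ attach $m$ independent uniform \emph{tags} $\omega_{b,1},\dots,\omega_{b,m}\in[0,1)$, which become part of the same variable. The tags will be compared only with finitely many powers of $2$, so finitely many fair bits represent them.

For each cluster $\sigma$ and member $u$ we define an event $A_{u,\sigma}\subseteq A_u$. It depends only on the data bits of $S_u$ and on the tags of the variables in $\sigma$. We start with $A_{u,\emptyset}=A_u$. Given $A_{u,\sigma}$, put
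\[
f_{u,\sigma}=P(A_{u,\sigma}\mid X_{K(\sigma)}),\qquad I_{u,\sigma}=\ln d+\ln(1/f_{u,\sigma}).
\]
Suppose $f_{u,\sigma}>0$, and reveal the data bits outside $K(\sigma)$ in order. When bit $b$ is revealed to have value $\xi_b\in\{-1,1\}$, the conditional probability of $A_{u,\sigma}$ is multiplied by $1+\xi_b\Delta_b$. Here $\Delta_b\in[-1,1]$ is determined by what was revealed earlier, and we set $\Delta_b=0$ once the conditional probability is zero.

Let $\pi_b$ be $\Delta_b^2/I_{u,\sigma}$ rounded down to a power of $2$, or zero if $\Delta_b=0$. A pair $(b,j)$ is a \emph{seed} of $u$ at $\sigma$ if $\omega_{b,j}<\pi_b$. Finally, let $A_{u,\sigma i}$ be the event that $A_{u,\sigma}$ holds and some seed of $u$ at $\sigma$ lies in variable $i$. All of these objects depend only on the variables in $S_u$.

The point of the seeds is that an event has few of them, however many variables it has, while strongly correlated events have many in common. The following inequalities make this precise. We write $Z_{u,\sigma}=\sum_b\Delta_b^2$.

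\begin{proposition}\label{prop:mart}
Fix $\sigma$ and condition on $X_{K(\sigma)}$.
\begin{enumerate}
\item[(a)] For each member $u$, we have $\bE[1_{A_{u,\sigma}}e^{Z_{u,\sigma}/8}]\le f_{u,\sigma}^{1/2}$.
\item[(b)] Let $u_1,\dots,u_w$ be members, with increments $\Delta^1_b,\dots,\Delta^w_b$. For any $s\ge0$, the probability that all the $A_{u_k,\sigma}$ hold and that $2^w\sum_{k<l}\sum_b|\Delta_b^k\Delta_b^l|\le s$ is at most $e^s\prod_kf_{u_k,\sigma}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the values $f$ are positive. The product $\prod_b(1+\xi_b\Delta_b)$ equals $1_{A_{u,\sigma}}/f_{u,\sigma}$. For a fair sign $\xi$ we have $\bE\sqrt{1+\xi\Delta}\le e^{-\Delta^2/8}$. So the partial products of $\sqrt{1+\xi_b\Delta_b}\,e^{\Delta_b^2/8}$ form a supermartingale, which gives (a).

For (b), only the terms of even degree survive in
\[
\bE\prod_k(1+\xi\Delta^k)\le1+2^w\sum_{k<l}|\Delta^k\Delta^l|.
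\]
So the partial products of $\exp\bigl(-2^w\sum_{k<l}|\Delta^k_b\Delta^l_b|\bigr)\prod_k(1+\xi_b\Delta^k_b)$ form a nonnegative supermartingale. Apply Markov's inequality to its final value.
\end{proof}

\begin{corollary}\label{cor:sum}
For each $u\in U$, we have $\sum_\sigma P(A_{u,\sigma})\le Q\,P(A_u)$.
\end{corollary}
\begin{proof}
Condition on $X_{K(\sigma)}$ and on $A_{u,\sigma}$. By Proposition~\ref{prop:mart}(a) and Jensen's inequality, $Z_{u,\sigma}$ has mean at most $4\ln(1/f_{u,\sigma})\le4I_{u,\sigma}$. The tags outside $K(\sigma)$ are still uniform, so the expected number of seeds is at most $4m$. Thus $\sum_iP(A_{u,\sigma i})\le4mP(A_{u,\sigma})$. Now sum over the possible lengths of $\sigma$.
\end{proof}

\subsection{The auxiliary layers}
A member $u$ of $\sigma$ is \emph{heavy} if $f_{u,\sigma}>d^{-\beta}$, and \emph{light} otherwise. A nonempty cluster is \emph{tame} if it has at most $d^\beta$ heavy members and the values $f_{u,\sigma}$ of its light members sum to at most $\theta$. These notions depend only on $X_{K(\sigma)}$. We also call the empty cluster tame. All its members are light, and their values sum to at most $\mu\le\theta$ over any neighborhood $N(v)$.

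Let $\mathcal T$ be the set of numbers $d^{-\beta-j\eta}$, for $j=0,1,\dots$, that are at least $d^{-3\eta}/D$. Its size is bounded in terms of $\gamma$. For each $\tau\in\mathcal T$, put every $u\in U$ into a set $U_\tau$ independently with probability $q_\tau=\tau d^{4\eta}$. The \emph{child layer} for $\tau$ consists of the events
\[
A_u^\tau=\{f_{u,\sigma}\ge\tau\text{ for some nonempty cluster }\sigma\text{ with member }u\},\qquad u\in U_\tau.
\]
Each $A_u^\tau$ is determined by $S_u$. By Markov's inequality and Corollary~\ref{cor:sum}, $P(A_u^\tau)\le Qp/\tau$.

Say that $\sigma$ is \emph{missed} if it is not tame, and yet there is no $\tau$ for which some $u\in U_\tau\cap U(\sigma)$ has $f_{u,\sigma}\ge\tau$.

\begin{proposition}\label{prop:sample}
With one call we can fix the sets $U_\tau$ so that, for every $v\in V$,
\[
|N(v)\cap U_\tau|\le2q_\tau D\quad\text{for all }\tau,\qquad\text{and}\qquad
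\sum_{u\in N(v)\cap U}\sum_\sigma P(A_{u,\sigma}\text{ and $\sigma$ is missed})\le e^{-m/2}.
\]
\end{proposition}
\begin{proof}
We claim that a nonempty cluster is tame if, for each $\tau\in\mathcal T$, at most $m/q_\tau$ members have $f_{u,\sigma}\ge\tau$. If $\mathcal T=\emptyset$ then $D<d^{\beta-3\eta}$, and both requirements are immediate. Otherwise there are at most $md^{\beta-4\eta}$ heavy members. The members with $\tau\le f_{u,\sigma}<\tau d^\eta$ contribute at most $md^{-3\eta}$ for each $\tau$. The remaining light members have $f_{u,\sigma}<d^{-2\eta}/D$, and contribute at most $d^{-2\eta}$ in all. This proves the claim.

So for fixed $X$, a given cluster is missed with probability at most $e^{-m}$ over the choice of the sets $U_\tau$. By Corollary~\ref{cor:sum}, the double sum has mean at most $Q\mu e^{-m}\le e^{-m}$. It therefore exceeds $e^{-m/2}$ with probability at most $e^{-m/2}$. Since $q_\tau D\ge d^\eta$, each degree bound fails with probability at most $\exp(-d^\eta/3)$. These probabilities are $d^{-\omega(1)}$, and the conditions at $v$ depend only on choices within distance $2$. Apply Proposition~\ref{prop:call}.
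\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}(a)]
First sort the original events by probability. For $0\le j<1/\eta$, those with $d^{-\gamma-(j+1)\eta}<P(B_v)\le d^{-\gamma-j\eta}$ form a layer of type $(d^{(j+1)\eta},d^{-\gamma-j\eta})$, by \eqref{eq:load}. The rest form a layer of type $(d,d^{-\gamma-1})$. All these layers have $Dp\le d^{-\gamma+\eta}$.

Now construct the children of every layer, then their children, and so on, with new tags each time. A child has type $(D',p')=(2q_\tau D,Qp/\tau)$, so
\[
1\le D'\le d^{-\beta/2}D,\qquad D'p'\le d^{5\eta}Dp.
\]
Hence there are at most $8/\gamma$ generations after the first, and every layer has $Dp\le d^{-\gamma+\eta+40\eta/\gamma}\le\mu$. List the layers so that children come after their parents. Their number is bounded in terms of $\gamma$, and we pad the list with empty layers to a fixed length $q$.
\end{proof}

\subsection{Bounding the independence number}
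Fix $L$, a layer $\mathcal A$, and a vertex $v$. Put $w=\lceil(L+3)/\eta\rceil+2$ and $a=8L+12$, and choose a constant $\delta>0$ with $2^{w+1}w^2\sqrt{\delta a}\le1$. For two members of a cluster, with weights $\pi$ and $\pi'$, define their \emph{overlap} to be $\sum_b\min(\pi_b,\pi'_b)$. Call them \emph{linked} if they have at least $\delta m$ common seeds. A \emph{$w$-set} is a set of $w$ pairwise nonadjacent vertices $y\in U$ for which $A_y$ is true.

The contribution of $\mathcal A$ to $\mathcal E_v$ is the following list. In it, $\sigma$ ranges over the clusters and $u,u',u_k$ range over the members of $\sigma$ in $N(v)$. There is a separate event for each choice of the cluster and of the vertices named, including those of the $w$-set.
\begin{enumerate}
\item[(X1)] $N(u)$ contains a $w$-set. (Here we take only $\sigma=\emptyset$.)
\item[(X2)] $A_{u,\sigma}$ holds, and there is a $w$-set whose events each meet $K(\sigma)$ but not $S_u$.
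\item[(X3)] $u$ is heavy, $\sigma$ is tame, and there is a $w$-set whose events avoid $K(\sigma)$ and are each adjacent to a heavy member.
\item[(X4)] $A_{u,\sigma}$ holds and $\sigma$ is missed.
\item[(X5)] $A_{u,\sigma}$ holds and $Z_{u,\sigma}>aI_{u,\sigma}$.
\item[(X6)] $A_{u,\sigma}$ holds, $Z_{u,\sigma}\le aI_{u,\sigma}$, and $u$ has more than $2am$ seeds.
\item[(X7)] $A_{u,\sigma}$ and $A_{u',\sigma}$ hold, and $u,u'$ have overlap at least $2\delta$ but are not linked.
\item[(X8)] $\sigma$ is tame, and $u_1,\dots,u_w$ are distinct light members, in nonincreasing order of $f_{u_k,\sigma}$, with pairwise overlaps below $2\delta$. For all $k$, the event $A_{u_k,\sigma}$ holds and $Z_{u_k,\sigma}\le aI_{u_k,\sigma}$.
\end{enumerate}

\begin{proposition}
The family $\mathcal E_v$ is $(3,L)$-rare at $v$.
\end{proposition}
\begin{proof}
Each event is determined by $K(\sigma)$ and at most $w+1$ sets $S_y$, all within distance $3$ of $v$. The width is at most $d^\eta+w+1\le d^{\gamma/4}$.

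The total probability of (X1) is at most $d\theta^w$, and that of (X4) is at most $e^{-m/2}$. In the other cases we fix $u$ (or $u_1$) and $\sigma$, and bound the total by a multiple of $P(A_{u,\sigma})$. This suffices, because $\sum_u\sum_\sigma P(A_{u,\sigma})\le Q\mu\le1$.

In (X2), the events of the $w$-set are independent of each other and of $A_{u,\sigma}$. By \eqref{eq:width}, the multiple is at most $(d^\eta\mu)^w\le\theta^w$.

In (X3), condition on $X_{K(\sigma)}$. This determines the heavy members and does not affect the events of the $w$-set. The vertex $u$ is heavy with probability at most $d^\beta P(A_{u,\sigma})$. So the multiple is at most $d^\beta(d^\beta\mu)^w\le d^\beta\theta^w$.

In (X5), Proposition~\ref{prop:mart}(a) bounds the conditional probability by $f^{1/2}e^{-aI/8}\le fe^{(4-a)I/8}\le fd^{-L-1}$, where $f=f_{u,\sigma}$ and $I=I_{u,\sigma}$.

In (X6) and (X7), condition on $X_{K(\sigma)}$ and all data bits, and apply Chernoff bounds to the remaining tags. The multiples are at most $e^{-am/3}$ and $de^{-\delta m/4}$.

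In (X8), condition on $X_{K(\sigma)}$, and write $f_k=f_{u_k,\sigma}$. The largest of the values $I_{u_k,\sigma}$ is $I=\ln(d/f_w)$. On the event in question, $\sum_b\pi^k_b\le a$ for each $k$. So for $k\ne l$, the Cauchy--Schwarz inequality gives
\[
\sum_b|\Delta^k_b\Delta^l_b|\le2I\sum_b\sqrt{\pi^k_b\pi^l_b}\le2I\Bigl(\sum_b\min(\pi^k_b,\pi^l_b)\sum_b\max(\pi^k_b,\pi^l_b)\Bigr)^{1/2}\le4I\sqrt{\delta a}.
\]
By the choice of $\delta$, Proposition~\ref{prop:mart}(b) applies with $s=I$. It bounds the conditional probability by $e^If_1\cdots f_w=d\,f_1\cdots f_{w-1}$. There are at most $d$ choices for $u_w$. By tameness, the sums over $u_2,\dots,u_{w-1}$ contribute at most $\theta$ each. So the multiple is at most $d^2\theta^{w-2}$.

All eight bounds are at most $d^{-L-1}$, and there are only $q$ layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}(b)]
Fix an assignment avoiding $\mathcal E_v$ at which the event of $\mathcal A$ at $v$ is ready. Let $Y$ be an independent set in the ball of radius $2$ around $v$, in the graph of ready events. Each $y\in Y$ is adjacent to some $u\in N(v)\cap U$ with $A_u$ true. By (X1), each $u$ serves fewer than $w$ vertices of $Y$. We can therefore find at least $|Y|/w$ distinct such vertices $u$, which we call \emph{connectors}, with distinct adjacent \emph{partners} in $Y$.

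Let $s_r$ be the largest number of connectors $u$ for which $A_{u,\sigma}$ holds, over the clusters $\sigma$ of length $r$. Then $s_r=0$ for $r>1/\eta$, and $|Y|\le ws_0$. It suffices to prove that
\begin{equation}\label{eq:rec}
s_r\le4w+(2aw/\delta)\,s_{r+1}.
\end{equation}

Fix $\sigma$ of length $r$, and consider the connectors for which $A_{u,\sigma}$ holds. We may assume that there is one. If $\sigma$ is nonempty, then all its members are within distance $2$ of $v$, where no event of a child layer is true. By (X4), $\sigma$ is tame.

Suppose one of these connectors, $u$, is heavy. Consider the partners of all the heavy ones. Fewer than $w$ of them meet $S_u$, by (X1). Fewer than $w$ of the others meet $K(\sigma)$, by (X2). Fewer than $w$ remain, by (X3). So there are at most $3w$ heavy connectors.

Among the light ones, take a maximal set in which no two are linked. By (X5), (X7) and (X8), it has fewer than $w$ elements. Let $u$ be one of them. By (X5) and (X6), it has at most $2am$ seeds. If a connector shares with $u$ a seed in variable $i$, then its event for the cluster $\sigma i$ holds. So each seed is shared by at most $s_{r+1}$ connectors, and at most $(2a/\delta)s_{r+1}$ connectors are linked to $u$. By maximality, this proves \eqref{eq:rec}.
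\end{proof}

\section{Resampling in a constant number of steps}\label{sec:sched}

\subsection{A schedule for the layers}
A \emph{step on layer $k$} resamples an MIS of the ready events of $\mathcal A_k$. If the current assignment avoids the families $\mathcal E_v$, then this takes $O(\log^*n)$ rounds, by Theorems~\ref{thm:layers} and~\ref{thm:sw}. Given an integer $\Lambda\ge1$, define
\[
T_j=\Lambda\Bigl(1+\sum_{i<j}(T_i+2)\Bigr)\qquad(j=1,\dots,q).
\]
The \emph{$\Lambda$-procedure} is $\Clean(1)$, where $\Clean(q+1)$ does nothing and $\Clean(k)$ is Algorithm~\ref{alg:clean}. Its schedule is fixed in advance, and its length depends only on $\Lambda$ and $q$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Run $\Clean(k+1)$.
\For{phases $1,\dots,T_k+1$}
\State Perform a step on layer $k$, and then run $\Clean(k+1)$.
\EndFor
\end{algorithmic}
\caption{$\Clean(k)$}
\label{alg:clean}
\end{algorithm}

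\begin{proposition}\label{prop:chain}
Suppose that an event at $v$, of any layer, is true after the $\Lambda$-procedure. Then the resamplings of the procedure contain a chain of some length $T\ge\Lambda$ whose top is within distance $T/\Lambda$ of $v$.
\end{proposition}
\begin{proof}
We prove the following by downward induction on $k$. If an event at $v$, of layer $k$ or later, is true after $\Clean(k)$, then for some $j\ge k$ this call contains a chain of length $T_j$ with top within distance $1+\sum_{k\le i<j}(T_i+2)$ of $v$.

If some call of $\Clean(k+1)$ ends with a true event of a layer later than $k$ within distance $T_k+2$ of $v$, then we are done by induction. Assume that this does not happen.

Consider an event of layer $k$ or later, within distance $T_k$ of $v$, that is true at some moment of phase $h\ge2$. We claim that a resampling touched its variables before that moment, in phase $h-1$ or $h$. Otherwise it was true at the start of phase $h-1$. By our assumption it then belongs to layer $k$ and was ready. So the MIS of phase $h-1$ touched it, a contradiction.

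Apply the claim to the event at $v$, then to the resampled event that it provides, and so on. Each application goes back at most one phase and moves distance at most one. This yields a chain of length $T_k$ with top within distance $1$ of $v$.
\end{proof}

\subsection{Breaking long strings}
A constant number of steps cannot make every event false. We can, however, ensure that the remaining true events do not line up.

\begin{definition}[String]
A \emph{$(c,M)$-string} is a sequence of vertices $v_1,\dots,v_M$, contained in a connected set of at most $cM$ vertices, such that $|i-j|\le\dist(v_i,v_j)\le14M$ for all $i,j$.
\end{definition}

\begin{theorem}\label{thm:string}
For all $\gamma\in(0,1]$ and $c\ge1$ there is an integer $M=M(\gamma,c,C)$ with the following property. Assume \eqref{eq:load}, and let $\mathcal X_v$ be $(14M,100CM)$-rare at $v$, for each $v$. With $O(\log^*n)$ rounds and $O(1)$ calls, we can find an assignment that avoids all the families $\mathcal X_v$ and under which no $(c,M)$-string has all its events $B_{v_i}$ true.
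\end{theorem}
\begin{proof}
Construct the layers of Theorem~\ref{thm:layers}. Put $J=\lceil54(2c+100C+1)/\gamma\rceil$. Our schedule consists of $J$ procedures in a row, of rapidly decreasing lengths. The $h$th is the $\Lambda_h$-procedure, with
\[
\Lambda_h=\lceil24/\gamma\rceil(1+\rho_h),
\]
where $\rho_h$ is the total number of steps in the procedures after it. Let $M=t^*$ be the length of the whole schedule. Take the families $\mathcal E_v$ for $L=100CM$.

Suppose that all events of a string are true at the end. If an event is true after a step, then before the step some event within distance $1$ was true. So at the end of procedure $h$, there was a true event within distance $\rho_h$ of each $v_i$. By Proposition~\ref{prop:chain}, procedure $h$ contains a chain of some length $T(i)\ge\Lambda_h$ whose top is within distance
\[
\rho_h+T(i)/\Lambda_h\le\gamma T(i)/12
\]
of $v_i$. The whole chain is within distance $2T(i)$ of $v_i$.

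Repeatedly select a remaining index $i$ with the largest $T(i)$, and discard all $i'$ with $|i-i'|\le4T(i)$. The selected chains are disjoint, because $\dist(v_i,v_{i'})\ge|i-i'|$. Their total length is at least $M/9$. Chains from different procedures use different steps, so they are disjoint too.

Call any system of chains with these properties a \emph{bundle} for the string. Thus a bundle has, for each $h$, disjoint chains of total length at least $M/9$ in the steps of procedure $h$. Each is attached to its own index $i$, and a chain of length $T$ has its top within distance $\gamma T/12$ of $v_i$.

Let $F_v$ be the event, over a random table, that some history explains either
\begin{enumerate}
\item[(i)] an event of $\mathcal X_v\cup\mathcal E_v$ at some step, or
\item[(ii)] the node set of a bundle for a string with $v_1=v$.
\end{enumerate}
This depends only on table entries within distance $17M$ of $v$.

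By Proposition~\ref{prop:explain}(a), case (i) has probability $O(d^{-100CM})$. For (ii) we use Proposition~\ref{prop:explain}(b). By \eqref{eq:z}, the sum of $2^Tz(Z)$ over the chains $Z$ of length $T$ with top within distance $\gamma T/12$ of a given vertex is at most
\[
d^{\gamma T/12}(2\lambda)^T\le d^{-\gamma T/6}.
\]
There are at most $(ed)^j$ connected sets of size $j$ containing $v$, and hence at most $d^{2cM}$ strings with $v_1=v$. The number of ways to choose the indices and lengths in a bundle is a constant. So (ii) has probability
\[
O\bigl(d^{2cM-\gamma JM/54}\bigr)=O(d^{-100CM}).
\]

Hence $P(F_v)\le d^{-68CM}$, and Proposition~\ref{prop:call} gives a table avoiding every $F_v$. Execute the schedule on this table. By (i), no event of any $\mathcal E_v$ ever holds, so each step takes $O(\log^*n)$ rounds. By (i) and (ii), the final assignment has the stated properties.
\end{proof}

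\section{A new distributed algorithm for the LLL}\label{sec:alg}

We now prove Theorem~\ref{thm:load}. Construct the layers of Theorem~\ref{thm:layers} for the given instance, and choose constants in the following order:
\begin{gather*}
\kappa=\lceil900C/\gamma\rceil,\qquad \ell=\lceil48\kappa/\gamma\rceil,\qquad k=\kappa\ell,\qquad \gamma'=\gamma/(16\kappa),\\
M=M(\gamma',2\kappa+1,C),\qquad r=6kM,\qquad s=\kappa kM.
\end{gather*}
The schedule in this section is that of the $s$-procedure, and $t^*$ is its length. We take the families $\mathcal E_v$ for $L=225CkM$. Our task is to find a table on which this one procedure makes every event false.

\subsection{The instance of segments}

\begin{definition}[Segment]
A \emph{segment} is a connected history $W$ with $\ell\le|W|\le k$, together with a set $W_0\subseteq W$ of at most $\gamma|W|/24$ \emph{free} nodes. It \emph{occurs} if every node of $W\setminus W_0$ is true in $W$.
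\end{definition}

Define a second instance as follows. Its variables are the columns of the table, one for each original variable. Its vertices are the connected sets $F\subseteq V$ with $1\le|F|\le k$. The vertex $F$ has variable set $\bigcup_{u\in F}S_u$. Its bad event $B'_F$, which may be empty, says that some segment with vertex set exactly $F$ occurs. Let $G'$ be the dependency graph. It has $n^{O(1)}$ vertices, and a round of $G'$ costs $O(k)$ rounds of $G$.

\begin{proposition}\label{prop:second}
The second instance satisfies \eqref{eq:load} with parameters $d'=d^{2k}$ and $\gamma'$.
\end{proposition}
\begin{proof}
A neighbor of $F$ contains one of at most $kd$ vertices of $G$. So $F$ has at most $kd\sum_{j\le k}(ed)^j\le d'$ neighbors.

Put $z_0=\lambda/(t^*d)\ge d^{-2}$. The weights $z(\nu)+z_0$ satisfy \eqref{eq:z} with $2\lambda$ in place of $\lambda$. Apply Proposition~\ref{prop:count}(a) to them and expand the products, letting the factors $z_0$ stand for free nodes. This shows that the segments of size $j$ through a given vertex have total probability at most
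\[
(8\lambda)^jz_0^{-\gamma j/24}\le(8d^{-\gamma/4})^j\le d^{-\gamma j/5}.
\]
So the events adjacent to $F$ have total probability at most $2kd\cdot d^{-\gamma\ell/5}\le d^{-\gamma\ell/8}=(d')^{-\gamma'}$.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $W$ be a connected consistent history with fewer than $s$ nodes. Suppose that it has a node at $v$, and that the largest distance from $v$ to one of its nodes is $r$. Then $G'$ has a $(2\kappa+1,M)$-string all of whose events are true.
\end{proposition}
\begin{proof}
Let \emph{shell} $j$ be the set of nodes of $W$ at distance $j$ from $v$. Divide the shells $0,\dots,r-1$ into $2\kappa M$ windows of $3\ell$ consecutive shells. Fewer than $s/k=\kappa M$ windows have more than $k$ nodes. Among the other windows select every $\kappa$th, until $M$ have been selected.

In a selected window, one of the first $\ell$ shells, $j$, has at most $\kappa$ nodes. So does one of the last $\ell$ shells, $j'$. Since $W$ is connected, its restriction to the shells $j,\dots,j'$ has a component $W'$ meeting both $j$ and $j'$. Thus $\ell\le|W'|\le k$. Declare the nodes of $W'$ in shells $j$ and $j'$ to be free. There are at most $2\kappa\le\gamma\ell/24$ of them. Every other node of $W'$ has all its $W$-neighbors in $W'$, and is therefore true in $W'$. So this segment occurs.

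Let $F_1,\dots,F_M$ be the vertex sets of these segments, in order. By the spacing of the windows, $\dist_G(F_i,F_j)\ge k|i-j|$, and hence $\dist_{G'}(F_i,F_j)\ge|i-j|$. Also $\dist_G(F_i,F_j)\le2r$. Cutting a shortest path into pieces of at most $k$ vertices gives $\dist_{G'}(F_i,F_j)\le12M+2\le14M$.

Finally, some walk with at most $2s$ vertices visits the whole vertex set of $W$. Cut it into at most $2\kappa M$ pieces of at most $k$ vertices. These pieces, together with $F_1,\dots,F_M$, form a connected set of at most $(2\kappa+1)M$ vertices of $G'$.
\end{proof}

\subsection{Producing the final configuration}
For each $v\in V$, let $\mathcal X_{\{v\}}$ consist of the following events on the table.
\begin{enumerate}
\item[(Y1)] ``$W$ is consistent,'' for each connected history $W$ with $s\le|W|\le d^2$ that has a node at $v$ and lies within distance $r$ of $v$.
\item[(Y2)] ``$W$ explains $E$ at step $t$,'' for each $E\in\mathcal E_v$, each $t\le t^*$, and each history $W$ with $|W|\le d^3/2$ that lies within distance $r+4$ of $v$.
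\end{enumerate}
For the other vertices $F$ of $G'$, let $\mathcal X_F$ be empty.

\begin{proposition}\label{prop:rare}
In the second instance, $\mathcal X_{\{v\}}$ is $(14M,100CM)$-rare at $\{v\}$.
\end{proposition}
\begin{proof}
Each event depends on the columns of the variables of $W$ and, in (Y2), those of $S(E)$. These are within $G$-distance $r+4$ of $v$, and so within $G'$-distance $14M$ of $\{v\}$. Singletons are vertices of $G'$, so the width is at most $d^3\le d^{\gamma\ell/32}=(d')^{\gamma'/4}$.

By Proposition~\ref{prop:count}(a), the events (Y1) have total probability at most $d^{-\gamma s/4}\le d^{-225CkM}$. By Proposition~\ref{prop:explain}(a), the events (Y2) have total probability at most $8(t^*+1)d^{-225CkM}$. The sum is at most $d^{-200CkM}=(d')^{-100CM}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
By Propositions~\ref{prop:second} and~\ref{prop:rare}, Theorem~\ref{thm:string} applies to the second instance. It gives a table that avoids (Y1) and (Y2) and has no $(2\kappa+1,M)$-string of true events $B'_F$. We run the $s$-procedure on this table.

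Call a resampled node \emph{large} if it has at least $s$ ancestors, or has an ancestor at distance at least $r$. We claim that no run on this table has a large node. Otherwise take an earliest one, at a vertex $v$, and let $W$ be its set of ancestors. This is a connected consistent history. The node has at most $dt^*$ earlier neighbors, none of them large. So $|W|\le1+dt^*s\le d^2$, and $W$ lies within distance $r$ of $v$. If $|W|\ge s$, then an event (Y1) holds. If $|W|<s$, then $W$ reaches distance $r$, and Proposition~\ref{prop:thin} gives a string of true events. Both are impossible.

Next, no event $E\in\mathcal E_v$ ever holds during a run. If it did, it would be explained by the ancestors of the resamplings so far that touch $S(E)$. By \eqref{eq:width} there are at most $t^*d^{1+\gamma/4}$ such resamplings, all within distance $4$ of $v$. None is large, so this explanation is one of the events (Y2). Consequently each of the $t^*$ steps takes $O(\log^*n)$ rounds.

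Finally, if some $B_v$ were true at the end, Proposition~\ref{prop:chain} would give a chain of length at least $s$. Its top would be large. So the final assignment avoids all the bad events.
\end{proof}

\subsection{Small degrees}\label{sec:small}
It remains to treat $d<d_0$. We use the witness DAGs (WDs) of \cite[Section 2]{HH}, whose table is indexed by the number of times a variable has been resampled. We need three facts from there. A WD $\tau$ is compatible with a random table with probability at most $p^{|\tau|}$. Every prefix of a compatible WD is compatible. If Algorithm~\ref{alg:mt} performs $k$ iterations, then some single-sink WD with at least $k$ nodes is compatible with its table.

\begin{proposition}\label{prop:wd}
At most $t(ed)^t$ single-sink WDs with $t$ nodes contain a given label.
\end{proposition}
\begin{proof}
As in \cite{HH}, sort the nodes into levels by the length of a longest path to the sink. The labels in these levels determine the WD. Give each node other than the sink a parent in the preceding level. This maps WDs injectively to labeled trees in which the children of each node have distinct labels, all adjacent to its own.

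Give each node weight $x=1/(ed)$. Since $x(1+1/d)^d\le1/d$, induction on the depth shows that the trees with a given root label have total weight at most $1/d$. Now consider trees with a marked node at depth $h$ carrying the given label. There are at most $d^h$ ways to label its path to the root. Each of the $h+1$ nodes of the path, together with its other subtrees, contributes at most $1/d$. So these trees have total weight at most $1$. Sum over $h<t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For $d\ge d_0(\epsilon,C)$, use Theorem~\ref{thm:load}. The case $d=1$ is trivial. This leaves finitely many values of $d$, so we may treat $d\ge2$ as a constant.

Let $k$ be a large constant. Form an instance whose variables are the columns of the table. It has one bad event for each single-sink WD with between $k$ and $dk$ nodes, saying that this WD is compatible with the table. By Proposition~\ref{prop:wd}, for large $k$ its dependency is at most $\Delta=(ed)^{2dk}$. Since $edp\le d^{-\epsilon}$, each of its neighborhoods has total probability at most
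\[
d^2k\sum_{t\ge k}t\,d^{-\epsilon t}\le d^{-\epsilon k/2}=\Delta^{-\gamma},\qquad\text{where }\gamma=\frac{\epsilon\ln d}{4d\ln(ed)}.
\]
This $\gamma$ does not depend on $k$. So we can choose $k$ with $\Delta\ge d_0(\gamma,C)$, and Theorem~\ref{thm:load} finds a table avoiding all these events.

No single-sink WD with at least $k$ nodes is compatible with this table. Indeed, a smallest one would be the union of its sink and at most $d$ single-sink prefixes, one for each neighboring label, each with fewer than $k$ nodes. It would therefore have at most $dk$ nodes. Hence Algorithm~\ref{alg:mt} stops after fewer than $k$ iterations on this table. Each takes $O(\log^*n)$ rounds, since $G$ has bounded degree.
\end{proof}

\end{document}
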